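\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Jb}{\bar J}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}

\title{The best bound in Jordan's theorem for abelian subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for $n\ge15$ every finite subgroup of $\GL_n(\C)$ has an abelian subgroup of index at most $n!$, and that this is best possible. We also find the best bound for $n\le14$, and for every simply connected simple Lie group. The proof uses the classification of finite simple groups and published tables, but no new machine calculation.
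\end{abstract}

\maketitle

\section{Introduction}

Jordan \cite{Jordan} proved in 1878 that a finite subgroup of $\GL_n(\C)$ has an abelian normal subgroup whose index is bounded in terms of $n$. The theorem is often quoted and applied without the word `normal', so there are two optimal bounds to be found. The one for normal subgroups was determined by Collins \cite{Collins1,Collins2}, following work of Weisfeiler. It equals $(n+1)!$ for $n\ge71$.

The other is called the \emph{weak Jordan constant} by Prokhorov and Shramov \cite{PS}. They computed it for $n\le5$ in the course of their work on the Cremona group of rank $3$. To our knowledge it has not been determined for any larger $n$, nor for the exceptional Lie groups. The group $S_{n+1}$, which attains Collins's bound, is far from extremal here, since it has large abelian subgroups.

For a finite group $F$, let $a(F)$ be the largest order of an abelian subgroup, and put $j(F)=|F|/a(F)$. The weak Jordan constant $\Jb(G)$ of a group $G$ is the supremum of $j(F)$ over the finite subgroups $F$ of $G$. All algebraic groups are over $\C$, and finite groups are named as in the {\sc Atlas} \cite{Atlas}. We write $\Omega$ for the simple group $O_8^+(2)$, and set
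$$m=|\Omega|/81=2150400.$$

\begin{theorem}\label{thmGL}
If $n\ge15$ then $\Jb(\GL_n)=n!$. The remaining values are as follows.
$$\begin{array}{c|ccccccc}
n&1&2&3&4,5&6,7&8&9\\ \hline
\Jb&1&12&72&960&80640&2721600&5806080
\end{array}$$
$$\begin{array}{c|cccc}
n&10&11&12,13&14\\ \hline
\Jb&77414400&195955200&13005619200&219469824000
\end{array}$$
\end{theorem}

\begin{theorem}\label{thmsimple}
The weak Jordan constants of the simply connected simple groups are the following.
\begin{enumerate}
\item $\Jb(\SL_n)=\Jb(\GL_n)$.
\item $\Jb(\Sp_{2n})=12^n\,n!$, except that $\Jb(\Sp_6)=24192$.
\item $\Jb(\Spin_n)=n!/\gcd(2,n)$ if $n\ge13$ and $n\ne16$. The other values for $n\ge7$ are
$$\begin{array}{c|cccccc}
n&7&8&9,10&11&12&16\\ \hline
\Jb&45360&m&2m&24m&288m&4m^2
\end{array}$$
\item $\Jb(G_2)=756$, $\Jb(F_4)=\Jb(E_6)=6m$, $\Jb(E_7)=10368m$ and $\Jb(E_8)=12m^2$.
\end{enumerate}
\end{theorem}

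Call a subgroup \emph{toral} if it lies in a torus. We obtain the upper bounds in the following stronger form.

\begin{theorem}\label{thmupper}
Let $G$ be one of the groups in Theorems~\ref{thmGL} and~\ref{thmsimple}. Every finite subgroup of $G$ has an abelian subgroup whose index is at most the value stated there. Unless $G$ is $F_4$ or $E_6$, this subgroup can be chosen to be toral.
\end{theorem}

To prove this we follow a finite subgroup down through the maximal closed subgroups of $G$. Either it lies in a smaller reductive group, and induction applies, or it belongs to a short list of irreducible groups. Maximizing over wreath products of a few large primitive groups is also Collins's method, although the weights and the winners are different here. After proving Theorem~\ref{thmupper} we give groups which attain each bound, and finish with some consequences.

\section{Toral subgroups}

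For a connected reductive group $G$, let $t(G)$ be the least number such that every finite subgroup of $G$ has a toral subgroup of index at most $t(G)$.

\begin{lemma}\label{formal}
\begin{enumerate}
\item $\Jb(G)\le t(G)$, with equality for $\GL_n$, $\SL_n$ and $\Sp_{2n}$.
\item $t(G)=t(G/Z(G))$ and $t(G_1\times G_2)\le t(G_1)t(G_2)$.
\item If $N\le G$ is closed and $N^\circ$ is reductive, then every finite subgroup of $N$ has a toral subgroup of index at most $|N:N^\circ|\,t(N^\circ)$.
\item If $F_1$ is a subgroup or a quotient of $F$, then $j(F_1)\le j(F)$. If $F_1$ is a subgroup of index $k$, then $j(F_1)\ge j(F)/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Finite abelian subgroups of $\GL_n$, $\SL_n$ and $\Sp_{2n}$ are toral. The maximal tori of $G$ are the preimages of those of $G/Z(G)$, and every finite subgroup of $G/Z(G)$ is the image of a finite subgroup of $G$. The rest follows from the inequality $|F_1:F_1\cap A|\le|F:A|$ for subgroups $F_1,A$ of $F$.
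\end{proof}

\section{Three numerical functions}

Assign the weights
$$w_1=1,\quad w_2=12,\quad w_3=72,\quad w_4=960,\quad w_6=80640,\quad w_8=2721600.$$
Let $f(n)$ be the maximum of $\prod_d w_d^{k_d}k_d!$ over all partitions of $n$ with $k_d$ parts of size $d\in\{1,2,3,4,6,8\}$. Define $s(n)$ in the same way, but with parts $1$ and $3$ only, of weights $12$ and $24192$. Both functions are non-decreasing. By joining partitions we see that, for $g=f$ or $s$,
\begin{equation}\label{super}
g(a)g(b)\le g(a+b),\qquad k!\,g(a)^k\le g(ak).
\end{equation}

\begin{lemma}\label{values}
The function $f$ takes the values listed in Theorem~\ref{thmGL}. Also $s(n)=12^nn!$, except that $s(3)=24192$.
\end{lemma}

\begin{proof}
A partition with more than one size of part splits into two partitions with no size in common. So $f(n)$ is the largest of the numbers $f(a)f(n-a)$ and $w_d^kk!$ with $dk=n$. This recursion gives the values for $n\le14$. The best partitions of $5,7,9,10,11,12,13,14$ are respectively
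$$4+1,\quad 6+1,\quad 6+3,\quad 6+4,\quad 8+3,\quad 6+6,\quad 6+6+1,\quad 8+6.$$
For $n=1,\dots,14$, the ratio $\rho(n)=f(n)/n!$ is therefore at most
$$1,\ 6,\ 12,\ 40,\ 8,\ 112,\ 16,\ 68,\ 16,\ 22,\ 5,\ 28,\ 3,\ 3.$$

Now let $n\ge15$, and suppose that $\rho(b)=1$ for $15\le b<n$. If $a+b=n$ and $a\le b$, then $\rho(a)\rho(b)\le\binom na$. Indeed the tightest cases, $a=3$, $4$, $6$ and $a\ge7$, follow from
$$12\cdot28\le\tbinom{15}3,\quad 40\cdot28\le\tbinom{15}4,\quad 112\cdot28\le\tbinom{15}6,\quad 68^2\le\tbinom{15}7.$$
The inequality $w_d^kk!\le(dk)!$ holds for $(d,k)=(2,8)$, $(3,5)$, $(4,4)$, $(6,3)$ and $(8,2)$. It persists as $k$ increases, since then $w_d(k+1)\le(dk+1)\cdots(dk+d)$. Hence $f(n)=n!$.

For $s$, a partition with $k$ threes and $x$ ones has weight $14^kk!\,x!\,12^n$, and $14^kk!\,x!\le n!$ whenever $n\ge4$.
\end{proof}

Next let $\tau(1),\dots,\tau(6)$ be $1,1,12,144,288,960$. For $n\ge7$ let $\tau(n)$ be the value in Theorem~\ref{thmsimple}(3). Then $\tau$ is non-decreasing, and $\tau(n)\ge n!/\gcd(2,n)$.

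\begin{lemma}\label{tau}
Let $n\ge6$.
\begin{enumerate}
\item If $a+b=n$ and $\{a,b\}\ne\{1,9\}$, then $2\tau(a)\tau(b)\le\tau(n)$.
\item If $ak=n$ and $a\ge2$, then $2^{k-1}k!\,\tau(a)^k\le\tau(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma(n)=2\tau(n)/n!$. For $n=1,\dots,16$ its values are
$$2,\ 1,\ 4,\ 12,\ \tfrac{24}5,\ \tfrac83,\ 18,\ \tfrac{320}3,\ \tfrac{640}{27},\ \tfrac{64}{27},\ \tfrac{256}{99},\ \tfrac{256}{99},\ 2,\ 1,\ 2,\ \tfrac{20480}{11583},$$
and thereafter they are $1$ or $2$. The two claims become
$$\sigma(a)\sigma(b)\le\sigma(n)\binom na,\qquad
\sigma(a)^k\le\sigma(n)\prod_{i=2}^k\binom{ia-1}{a-1}.$$
For $n\le16$ the first is checked from the list, with equality when $b=8$ and $a\le4$. Let $n\ge17$ and $a\le b$. If $a\le7$ then $\sigma(b)<3$ and $3\sigma(a)\le\binom{17}a$. If $a\ge8$ then $\sigma(a)\sigma(b)\le107\cdot24<\binom{17}8$.

The second is checked directly for $k=2$, with equality when $a=8$. For $k=3$ it holds even without the factor $\sigma(n)$, and each further binomial coefficient exceeds $\sigma(a)$.
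\end{proof}

\section{Abelian subgroups of some finite groups}

\begin{lemma}\label{wreath}
If $P\ne1$ is finite, then $a(P\wr S_k)=a(P)^k$.
\end{lemma}

\begin{proof}
Suppose that an abelian subgroup is transitive on $l$ of the $k$ coordinates. In its projection to $P\wr S_l$, the kernel of the permutation action embeds in a single copy of $P$. So this projection has order at most $l\,a(P)\le a(P)^l$. Now multiply over the orbits.
\end{proof}

Burns and Pfeiffer \cite{BP} show that $a(W(E_6))=27$ and $a(W(E_8))=256$. In particular $a(U_4(2))=27$. The centralizers quoted in the next three lemmas are taken from \cite{Atlas}.

\begin{lemma}\label{simple}
We have $a(G_2(2))=16$, $a(J_2)=25$ and $a(\Omega)=81$. The group ${}^3D_4(2)$ has an abelian subgroup of order $64$.
\end{lemma}

\begin{proof}
The centralizers of a $2$-central involution in these four groups are
$$2^{1+4}{:}S_3,\qquad 2^{1+4}{:}A_5,\qquad 2^{1+8}{:}S_3^3,\qquad 2^{1+8}{:}L_2(8).$$
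Write $Q=2^{1+2e}$ for the normal extraspecial subgroup. In each case $V=Q/Z(Q)$ is a tensor product of $2$-dimensional modules, and is free as a module for a Sylow $2$-subgroup of the complement. Consider an abelian $2$-subgroup whose image in the complement has order $r$. If $r=1$ its order is at most $2^{e+1}$. Otherwise its order is at most $2r\cdot2^{2e/r}$, since its image has a fixed space of dimension $2e/r$ on $V$. This gives the bound $16$ for $e=2$, and $64$ for $e=4$.

In ${}^3D_4(2)$, let $x$ be an involution in the complement. Then $C_V(x)=[V,x]$ is a maximal isotropic subspace, so its preimage $E$ in $Q$ is abelian of order $32$. Every homomorphism $E/Z(Q)\to Z(Q)$ is induced by commutation with an element of $Q$. Thus some $xy$ with $y\in Q$ centralizes $E$, and $\langle E,xy\rangle$ is abelian of order $64$.

It remains to bound the abelian subgroups $A$ which contain an element of odd prime order. In $G_2(2)$ the centralizers of such elements are $7$, $3^{1+2}{:}Q_8$ and $3\times S_3$, so $|A|\le12$. In $J_2$ they are $7$, $5\times A_5$, $5\times D_{10}$, $3.A_6$ and $3\times A_4$, so $|A|\le25$.

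In $\Omega$ they are $7$, $5\times A_5$, $3\times U_4(2)$ and groups of orders $1944$ and $648$. The first three give $|A|\le81$. In the last two, the $2$-part of $|A|$ is at most $8$. The Sylow $3$-subgroups of $\Omega$ are non-abelian of order $243$, so we need only consider the case when $54$ divides $|A|$. The only involution centralizer of order divisible by $27$ is $2^{1+8}{:}S_3^3$. In this group a Sylow $3$-subgroup has centralizer of order $54$.

Finally, the three groups contain $4^2$, $5^2$ and $3^4$ respectively.
\end{proof}

\begin{lemma}\label{G34}
The complex reflection group $G_{34}=6.U_4(3).2\le\GL_6$ has $a(G_{34})=486$, so that $j(G_{34})=80640$.
\end{lemma}

\begin{proof}
The centre and the diagonal part $3^5$ of the reflection subgroup $G(3,3,6)$ generate an abelian group of order $486$. Now let $A$ be abelian and contain the centre, and let $\bar A$ be its image in $U_4(3).2$. We must show that $|\bar A|\le81$.

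The representation is defined over $\mathbb Q(\sqrt{-3})$. Over this field an irreducible cyclic $p$-group of degree $d$ has order at most $p^d$, for $p=2,3$. So the Sylow subgroups of $A$ have orders at most $2^6$ and $3^6$. Order $3^6$ would give a reflection of order $3$, and $G_{34}$ has none. This deals with the cases when $\bar A$ is a $2$-group or a $3$-group.

Elements of order $5$ or $7$ in $U_4(3).2$ have centralizers of order at most $14$, so we may assume that $\bar A$ is a $\{2,3\}$-group of order divisible by $6$. If it contains the image of a reflection, it lies in $2\times U_4(2)$, and $|\bar A|\le54$. The other involutions have centralizers of order $2304$ or $1152$, so otherwise the $3$-part of $|\bar A|$ is at most $9$. The centralizer of an element of order $3$ has Sylow $2$-subgroups which either have order at most $8$, or have order $16$ and contain $Q_8$. Hence $|\bar A|\le72$.
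\end{proof}

\begin{lemma}\label{S62}
The rotation subgroup $S_6(2)\le\SO_7$ of $W(E_7)$ has a toral subgroup of order $32$. Its preimage in $\Spin_7$ has no abelian subgroup of order greater than $64$.
\end{lemma}

\begin{proof}
The map $g\mapsto(g,\det g)$ embeds $W(D_6)$ in $S_6(2)$ with odd index. The quarter turns of three coordinate planes generate a group $4^3$, which meets $W(D_6)$ in a toral subgroup of order $32$.

By the proof of Lemma~\ref{wreath}, an abelian subgroup of $2\wr S_6$ has order at most $64$. In the case of equality it is a direct product of groups of order $2$ on coordinate lines and groups of order $4$ on coordinate planes. If it lies in $W(D_6)$, every factor must be a four-group. It is then conjugate to the diagonal subgroup $2^6$ of $\SO_7$, whose preimage in $\Spin_7$ is non-abelian.

The centralizers in $S_6(2)$ of elements of odd prime order are $7$, $5\times S_3$, $3\times S_6$, $3\times S_3\times S_3$ and $\mathrm{GU}_3(2)$. Their abelian subgroups have order at most $27$.
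\end{proof}

\section{Irreducible subgroups of the classical groups}\label{irred}

Let $G$ be $\GL(V)$, $\Sp(V)$ or $\SO(V)$, where $\dim V=d$, and where $d\ge7$ in the orthogonal case. By the complex version of Aschbacher's theorem \cite{LS98,GT}, a finite subgroup $F$ of $G$ satisfies one of the following.
\begin{enumerate}
\item[(a)] $F$ fixes both summands of a proper decomposition $V=V_1\oplus V_2$, which is orthogonal if there is a form.
\item[(b)] $F$ permutes the summands of $V=V_1\oplus\dots\oplus V_k$, where $k\ge2$ and the $V_i$ have equal dimension. If there is a form, either they are mutually orthogonal, or $k=2$ and they are totally singular.
\item[(c)] $F$ preserves a decomposition $V_1\otimes V_2$, or permutes the factors of $V_1\otimes\dots\otimes V_k$. Any form is a product of forms on the factors, and permuted factors are isometric.
\item[(d)] $d=r^e$ for a prime $r$, and $F$ normalizes an irreducible $r$-group of symplectic type. The image in $\PGL(V)$ of its normalizer in $G$ is a group $X\le r^{2e}.\Sp_{2e}(r)$. If there is a form, then $r=2$ and $X/2^{2e}$ is an orthogonal group.
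\item[(e)] The image $X$ of $F$ in $\PGL(V)$ is almost simple, with irreducible socle.
\end{enumerate}
In this section we deal with cases (d) and (e).

\begin{lemma}\label{orders}
In case (e), one of the following holds.
\begin{enumerate}
\item $d\le8$, and for $d=2,\dots,8$ the order of $X$ is at most
$$60,\ 360,\ 720,\ 720,\ 51840,\ 40320,\ 1451520$$
respectively.
\item $d\ge9$ and $|X|\le6^d$. If $d=10$ or $11$ and the representation is orthogonal, then $|X|\le95040$.
\item $X$ is $A_{d+1}$ or $S_{d+1}$, acting on the deleted permutation module.
\item $X$ lies in one of the groups in Table~\ref{tab}.
\end{enumerate}
\end{lemma}

\begin{table}[h]
$$\begin{array}{c|c|c|c|c}
d&\text{group}&\text{form}&\text{toral subgroup}&\text{index}\\ \hline
4&A_7&\text{none}&7&360\\
4,5&U_4(2)&\text{none}&27&960\\
6&J_2&\text{symplectic}&25&24192\\
6&U_4(3).2&\text{none}&81&80640\\
7&S_6(2)&\text{orthogonal}&32&45360\\
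8&\Omega.2&\text{orthogonal}&128\ (\text{in }\PGL_8)&2721600\\
12&\mathrm{Suz}&\text{none}&243&1845043200
\end{array}$$
\caption{Large almost simple linear groups}\label{tab}
\end{table}

\begin{proof}
For $d\le250$ this is read from the tables of Hiss and Malle \cite{HM}. The case closest to failing in (2) is $\mathrm{Co}_1$ in degree $24$.

Let $d>250$, and let $S$ be the socle of $X$. The bound $6^d$ is clear if $|S|<10^{54}$, which covers the sporadic groups. If $S=A_k$ with $k\ge12$ and (3) fails, then $d\ge k(k-3)/4$, by \cite{Rasala} and Schur's formula for the spin degrees. So $k!\le6^d$.

Suppose that $S$ is of Lie type, and comes from an algebraic group of rank $r$. Let $q$ be the order of the field, or its square root for a Suzuki or Ree group. Then $|X|\le q^{4r^2+3}$. The bounds of \cite{LandS} give $d\ge(q^r-1)/2$, their exceptions being among the small groups already covered. Hence $|X|\le(2d+1)^{4r+3}$ with $r\le\log_2(2d+1)$, and this is less than $6^d$.
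\end{proof}

The toral subgroups in the first three rows of the table are abelian of odd order, and the relevant covering groups have centres of order at most $2$. The next two rows come from Lemmas~\ref{G34} and~\ref{S62}. For $\Omega.2=W(E_8)/\{\pm1\}$ we take the reflections in eight orthogonal roots. For $\mathrm{Suz}$ we take the diagonal group $3^6$ of the complex Leech lattice.

\begin{lemma}\label{de}
In cases (d) and (e), $F$ has a toral subgroup of index at most $f(d)$, $s(d/2)$ or $\tau(d)$, according as $G$ is linear, symplectic or orthogonal. If $G=\SO_9$, the index can be taken to be at most $m$.
\end{lemma}

\begin{proof}
Cyclic subgroups are toral, and a non-soluble group has an element of prime order at least $5$. So a non-soluble $X$ has a toral subgroup of index at most $|X|/5$. This settles Lemma~\ref{orders}(1). It also settles (2), because for $d\ge9$ the number $6^d/5$ is at most $f(d)$, at most $s(d/2)$ when $d$ is even, and at most $\tau(d)$ when $d\ne10,11$. Note too that $6^9/5<m$.

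In (3), a $(d+1)$-cycle gives index at most $d!$. If $G$ is orthogonal and $d$ is even, then $X=A_{d+1}$ and the index is $d!/2$. In (4) we use the table, except when $G=\SO_8$. There $X\le\Omega$, and the rotations of a subsystem $4A_2$ form a toral subgroup $3^4$ of index $m$ in $\Omega$.

In case (d) we have $|X|\le d^{2e+3}$. For $d\ge9$ the group $X$ is non-soluble and $d^{2e+3}\le6^d$, except when $d=16$. But $16^{11}/5$ is less than each of $f(16)$, $s(8)$ and $\tau(16)$.

Finally let $d\le8$. In the linear case the diagonal matrices in $X$ form a group of order $r^{e(e+3)/2}$. Its index is $6,24,360,120,336,181440$ for $d=2,3,4,5,7,8$. In the symplectic case $X$ is $S_4$, $2^4.S_5$ or $2^6.W(E_6)$. Elements of orders $4$, $8$, $8$ give indices $6$, $240$, $414720$. In $\SO_8$ we have $X\le2^6.S_8$, and $|X|/5<m$.
\end{proof}

\section{The induction for the classical groups}

In each of the next three lemmas we use induction on the dimension, and apply Lemma~\ref{formal}(3) to the stabilizer in $G$ of the decomposition in (a), (b) or (c).

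\begin{lemma}\label{linear}
$t(\GL_n)\le f(n)$.
\end{lemma}

\begin{proof}
Cases (a) and (b) follow from \eqref{super}. In case (c) we obtain $f(a)f(b)$ with $n=ab$, or $k!f(a)^k$ with $n=a^k$. Since $a+b\le ab$ and $ak\le a^k$, these are also at most $f(n)$.
\end{proof}

\begin{lemma}\label{symplectic}
$t(\Sp_{2n})\le s(n)$.
\end{lemma}

\begin{proof}
Orthogonal decompositions and permuted tensor factors are handled by \eqref{super}, as before. A totally singular pair gives $2f(n)\le s(n)$.

If $F\le\Sp_{2a}\otimes\Or_b$, apply Lemma~\ref{linear} to the second factor. This gives an abelian, and hence toral, subgroup of index at most $s(a)f(b)$. Now $f(b)\le s(b-1)$ for $b\ge2$, so the index is at most $s(a+b-1)\le s(ab)$.
\end{proof}

\begin{lemma}\label{orthogonal}
$t(\SO_n)\le\tau(n)$.
\end{lemma}

\begin{proof}
For $n\le6$ this follows from the last two lemmas and the exceptional isogenies. Let $n\ge7$.

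In case (b) with summands of dimension $1$, the group $F$ lies in $(2\wr S_n)\cap\SO_n$. The quarter turns of $\lfloor n/2\rfloor$ coordinate planes generate a toral subgroup of index $n!/\gcd(2,n)$ in this group. Orthogonal summands of dimension $a\ge2$ give the bound $2^{k-1}k!\,\tau(a)^k$, to which Lemma~\ref{tau}(2) applies. A totally singular pair gives $2f(n/2)\le\tau(n)$.

In case (c) with orthogonal factors, the bound is $4\tau(a)\tau(b)$ with $n=ab$, or $2^kk!\,\tau(a)^k$ with $n=a^k$. By Lemma~\ref{tau} these are at most $\tau(a+b+2)$ and $\tau(ak+2)$ respectively, and the arguments here do not exceed $n$. With symplectic factors, \eqref{super} gives the bound $s(n/4+1)\le\tau(n)$.

For $n=9$ the bounds in (b) and (c) are at most $9!$. So Lemma~\ref{de} shows that every finite irreducible subgroup of $\SO_9$ has a toral subgroup of index at most $m$.

Case (a) gives $2\tau(a)\tau(b)$, and Lemma~\ref{tau}(1) applies unless the summands have dimensions $1$ and $9$. In that event, if $F$ is reducible on the $9$-space, we can choose another decomposition in which both summands have dimension at least $2$. Otherwise, let $F_1$ be the group induced on the $9$-space. Then $(\pm F_1)\cap\SO_9$ is irreducible, and it contains $F\cap\SO_9$, which has index at most $2$ in $F$. So $F$ has a toral subgroup of index at most $2m=\tau(10)$.
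\end{proof}

\section{The exceptional groups}

We work in the adjoint group $G$, and take the types in order of increasing rank. For $F_4$ and $E_6$ we prove both the abelian bound $6m$, in the simply connected group, and the toral bound $7m$.

A finite subgroup of a parabolic subgroup lies in a Levi subgroup. So, by \cite{LS04}, if $F$ lies in a proper closed subgroup of positive dimension, then it lies in one of the following groups.
\begin{itemize}
\item[$G_2$:] $A_1$, $A_1A_1$, $A_2.2$.
\item[$F_4$:] $A_1$, $A_1G_2$, $A_1C_3$, $A_2A_2.2$, $B_4$, $D_4.S_3$.
\item[$E_6$:] $A_2.2$, $G_2$, $C_4$, $A_2G_2$, $F_4$, $A_1A_5$, $A_2^3.S_3$, $D_5T_1$, $D_4T_2.S_3$, $T_6.W(E_6)$.
\item[$E_7$:] $A_1$, $A_2.2$, $A_1A_1$, $A_1G_2$, $A_1F_4$, $G_2C_3$, $(2^2\times D_4).S_3$, $A_7.2$, $A_2A_5.2$, $E_6T_1.2$, $A_1^7.L_3(2)$, $A_1D_6$, $A_1^3D_4.S_3$, $T_7.W(E_7)$.
\item[$E_8$:] $A_1$, $B_2$, $A_1\times S_5$, $A_1A_2.2$, $A_1G_2^2.2$, $G_2F_4$, $A_8.2$, $A_4^2.4$, $A_2E_6.2$, $A_1E_7$, $A_2^4.\GL_2(3)$, $A_1^8.\mathrm{AGL}_3(2)$, $D_8$, $D_4^2.(S_3\times2)$, $T_8.W(E_8)$.
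\end{itemize}
In this list the letters $A_r,\dots,G_r$ denote algebraic groups. We have included the Levi subgroup $D_5T_1$, since it lies in none of the other groups listed for $E_6$.

We now apply Lemma~\ref{formal}(3), with the bounds already proved. In $G_2$ every entry gives at most $144$. In the other groups, the two largest results are as follows.
$$\begin{array}{c|cc|cc}
F_4&D_4.S_3&6m&B_4&2m\\
E_6&D_4T_2.S_3&6m&D_5T_1&2m\\
E_7&A_1^3D_4.S_3&10368m&A_1D_6&3456m\\
E_8&D_4^2.(S_3\times2)&12m^2&D_8&4m^2
\end{array}$$
The subgroup $F_4$ of $E_6$ is left out of this comparison. Its preimage in the simply connected group is $F_4\times3$, so it inherits both bounds from $F_4$.

Suppose then that $F$ lies in no proper closed subgroup of positive dimension. By \cite{Borovik,LS90,CLSS}, either $F$ is almost simple, or it lies in one of the following finite groups:
\begin{itemize}
\item $2^3.L_3(2)$ in $G_2$;
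\item $3^3.L_3(3)$ in $F_4$, or $3^{3+3}.L_3(3)$ in $E_6$;
\item $2^{5+10}.L_5(2)$, $5^3.L_3(5)$ or Borovik's group of order $86400$ in $E_8$.
\end{itemize}
The first of these has a cyclic subgroup of index $192$. The orders of the others are already smaller than the required bounds.

The possible socles $S$ of an almost simple $F$ are listed by Griess and Ryba \cite{GR}. We need the following facts about their list.
\begin{itemize}
\item In $G_2$, either $|\Aut S|\le2184$ or $S=U_3(3)$.
\item In $F_4$ and $E_6$, either $|\Aut S|\le11!$ or $S$ is $\Omega$ or ${}^3D_4(2)$.
\item In $E_7$, $|\Aut S|\le13!$.
\item In $E_8$, either $|\Aut S|\le16!$ or $S$ is the alternating group of degree $17$.
\end{itemize}
Where one of these inequalities holds, an element of order at least $5$ gives the required bound. In the alternating group of degree $17$ we use an element of order $17$.

Two commuting semisimple elements of a simply connected group lie in a common torus. So the subgroup $4^2$ of $U_3(3)$ is toral in $G_2$, and its index in $F$ is at most $756$.

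The groups $\Omega$ and ${}^3D_4(2)$ have Schur multipliers of order prime to $3$, so would lift isomorphically to the simply connected $E_6$. This rules out $\Omega$ itself, which has no faithful representation of degree less than $28$. If $S={}^3D_4(2)$ then $|F|\le634023936$. The toral subgroup $7^2$ has index less than $7m$. The abelian subgroup of order $64$ from Lemma~\ref{simple} has index at most $9906624<6m$.

With Lemmas~\ref{linear}--\ref{orthogonal}, this proves Theorem~\ref{thmupper}.

\section{Examples}

We now show that all the bounds are attained. Note that $j(F_1\times F_2)=j(F_1)j(F_2)$.

\begin{example}\label{exGL}\rm
For $d=1,2,3,4,6,8$, let $P_d\le\GL_d$ be respectively
$$\{\pm1\},\quad \SL_2(5),\quad 3.A_6,\quad \Sp_4(3),\quad G_{34},\quad W(E_8).$$
Their largest abelian subgroups have orders $2$, $10$, $15$, $54$, $486$ and $256$, so $j(P_d)=w_d$. By Lemma~\ref{wreath}, the group $\prod_dP_d\wr S_{k_d}$ has $j=\prod_dw_d^{k_d}k_d!$. Thus $\Jb(\GL_n)=f(n)$, and $\Jb(\SL_n)=f(n)$ by Lemma~\ref{formal}. For $n\ge15$ the bound is attained by the group of signed permutation matrices.
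\end{example}

\begin{example}\label{exSO}\rm
In $\Sp_{2n}$ we have $j(\SL_2(5)\wr S_n)=12^nn!$. In $\Sp_6$ we have $j(2.J_2)\ge24192$, by Lemma~\ref{simple}.

The group $(2\wr S_n)\cap\SO_n$ has order $2^{n-1}n!$, and its abelian subgroups have order at most $2^n$. When $n$ is odd their order is at most $2^{n-1}$, since we may adjoin $-1$. Hence $\Jb(\Spin_n)\ge\Jb(\SO_n)\ge n!/\gcd(2,n)$.

By Lemma~\ref{S62}, the group $2.S_6(2)\le\Spin_7$ has $j\ge45360$. By Lemma~\ref{simple}, the preimage in $\Spin_8$ of $\Omega\le\PSO_8$ has $j\ge m$, and the subgroup $G_2(2)$ of $G_2$ has $j=756$.
\end{example}

\begin{example}\label{exE}\rm
All subgroups of $\PSO_8$ isomorphic to $\Omega$ are conjugate. Indeed, the three $8$-dimensional projective representations of $\Omega$ are permuted by its automorphisms, and the normalizer $W(E_8)$ contains reflections. These subgroups are self-normalizing. The same two statements hold for the icosahedral subgroups $I$ of $\PGL_2$.

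Let $M$ be the subgroup $D_4$ of $F_4$, or $A_1^3D_4$ of $E_7$, or $D_4^2$ of $E_8$. Let $Z$ be its centre and $N$ its normalizer. Let $S$ be the preimage in $M$ of $\Omega$, $I^3\times\Omega$ or $\Omega^2$ respectively. By the Frattini argument, $F=N_N(S)$ is finite and $F/S\cong N/M$. Let $A\le F$ be abelian, with image $\bar A$ in $N/M$.

In $F_4$, the group $N/M=S_3$ acts faithfully on $Z=2^2$. So $|\bar A|\,|C_Z(\bar A)|\le4$, whence $|A|\le4\cdot81$ and $j(F)\ge6m$. This group also lies in $E_6$.

In $E_7$, the group $N/M=S_3$ permutes the three factors $I$ faithfully. If $\bar A=1$ then $|A|\le5^3\cdot81\,|Z|$. Otherwise the image of $A\cap S$ in $I^3$ embeds in $I^2$, so $|A|\le3\cdot5^2\cdot81\,|Z|$. Hence $j(F)\ge6\cdot12^3m=10368m$.

In $E_8$ we have $Z=2^2$ and $N/M=S_3\times2$. The subgroup $S_3$ normalizing both factors acts faithfully on $Z$. If $\bar A$ lies in this subgroup, then $|A|\le4\cdot81^2$ as before. Otherwise the image of $A\cap S$ in $\Omega^2$ embeds in one factor, and $|A|\le6\cdot4\cdot81$. Hence $j(F)\ge12m^2$.
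\end{example}

\begin{example}\rm
The three groups of Example~\ref{exE} have subgroups of index $3$ lying in $B_4$, $A_1D_6$ and $D_8$ respectively. By Lemma~\ref{formal}(4),
$$\Jb(\Spin_{10})\ge\Jb(\Spin_9)\ge2m,\qquad 12\,\Jb(\Spin_{12})\ge3456m,\qquad \Jb(\Spin_{16})\ge4m^2.$$
Lastly, the preimage in $\Spin_{11}$ of $(W(H_3)\times W(E_8))\cap\SO_{11}$ has shape $2^2.(I\times\Omega).2$. Its outer elements act non-trivially on the normal four-group, which is the centre of $\Spin_8$. Its abelian subgroups therefore have order at most $4\cdot5\cdot81$, and $j\ge24m$.
\end{example}

Theorems~\ref{thmGL} and~\ref{thmsimple} now follow.

\section{Consequences}

A finite subgroup of a connected Lie group is conjugate into a fixed maximal compact subgroup. If the Lie group is simply connected, this compact group is a direct product of simply connected simple groups. Since $j$ is multiplicative, we obtain the following.

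\begin{corollary}
The weak Jordan constant of a simply connected real or complex Lie group is the product of the numbers in Theorem~\ref{thmsimple}, taken over the simple factors of a maximal compact subgroup.
\end{corollary}

For simple groups which are not simply connected, the numbers in Theorem~\ref{thmsimple} are still upper bounds, by Lemma~\ref{formal}(4). The examples show that they are attained in the adjoint exceptional groups, and in $\SO_n$ for $n\ge13$, $n\ne16$. They are also attained in $\PGL_n$ for $n\ge15$. To see this, take the image of $C_\ell\wr S_n$ for a prime $\ell>n!$. A subgroup of index at most $n!$ contains the diagonal part, and this is self-centralizing. The bounds are not always attained, since $\Jb(\PGL_3)=40$ by \cite{PS}. We have not determined the remaining isogeny types.

Theorem~\ref{thmGL} also gives the best constant in the Lie--Kolchin--Mal'cev theorem for virtually soluble groups.

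\begin{corollary}
Every virtually soluble subgroup of $\GL_n(\C)$ has a triangularizable subgroup of index at most $f(n)$, and no smaller number has this property. In particular the best bound is $n!$ for $n\ge15$.
\end{corollary}

\begin{proof}
Replace the group by its Zariski closure, and then by its image $H$ on the direct sum of the composition factors of $\C^n$. It is enough to find an abelian subgroup of index at most $f(n)$ in $H$. The identity component $T$ of $H$ is a torus, and $H=FT$ for some finite group $F$, by \cite{BS}.

Choose a prime $\ell>f(n)$ so large that the $\ell$-torsion subgroup $T[\ell]$ has the same centralizer in $\GL_n$ as $T$. The finite group $FT[\ell]$ has an abelian subgroup $A$ of index at most $f(n)$, and $A$ must contain $T[\ell]$. Thus $AT$ is abelian and has index at most $f(n)$ in $H$.

A finite triangularizable group is abelian, so Example~\ref{exGL} shows that the bound is sharp.
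\end{proof}

\end{document}
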